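\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\sloppy
\title{MSR Codes with Optimal Access and\\ Optimal Update for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goparaju, Fazeli, and Vardy constructed systematic-repair $[n,k,d]$ minimum storage regenerating (MSR) codes for all parameters, with sub-packetization $\alpha=\rho^{k\binom r\rho}$, where $r=n-k$ and $\rho=d-k+1$. Their codes have optimal access and optimal update. Later constructions for $d<n-1$ are smaller, but give up at least one of these two properties.

We keep both, and show that the least sub-packetization satisfies $\log\alpha=\Theta(k+\log r)$ for every fixed $\rho$, uniformly in $k$ and $r$. For fixed $r$ and large $k$, we replace the factor $\binom r\rho$ in the exponent by less than $2(\rho-1)$. For $d=k+1$ we obtain sharp constants. With three or four parities the optimum is $2^{4k/3}$ up to a constant factor. With $2^a$ parities, the optimum among codes built from translations of an abelian group is $\log_2\alpha=k\sum_{m=1}^a1/(2^m-1)+O_a(1)$, and this coefficient of $k$ stays below $1.607$.
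\end{abstract}

\section{Introduction}

An erasure code in a storage system is used in three ways: files are read, failed nodes are rebuilt, and stored data is modified. MSR codes \cite{DGWWR} are designed for the first two tasks. This paper asks how small the nodes can be when rebuilding and modification must also touch as few stored symbols as possible.

Let $k\ge2$ and $k<d<n$. Put $r=n-k$ and $\rho=d-k+1$. The $k$ systematic nodes store vectors ${\bf x}_1,\dots,{\bf x}_k\in\F_q^\alpha$, and parity $t\in[r]$ stores $\sum_jA_{t,j}{\bf x}_j$. We require the following.
\begin{enumerate}
\item[(a)] \emph{MDS property}: any $k$ nodes determine the file.
\item[(b)] \emph{Optimal access}: any systematic node can be rebuilt from any $d$ other nodes, each of which sends $\beta=\alpha/\rho$ of its stored symbols.
\item[(c)] \emph{Optimal update}: each systematic symbol occurs in exactly one symbol of each parity node.
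\end{enumerate}
By (a) and (b), the code is a systematic-repair MSR code. By (a) and (c), every $A_{t,j}$ has exactly one nonzero entry in each row and column. We call such a code an \emph{AU code}, and write $\alpha^*(n,k,d)$ for the least $\alpha$ of an AU code over any finite field. Our question is: \emph{how does $\alpha^*$ grow when $d<n-1$?}

\subsection{Previous Work}

For $d=n-1$ the answer is $r^{k-1}$, attained by the zigzag codes of Tamo, Wang, and Bruck \cite{TWB13,TWB14}; see also \cite{CHL}. The main theorem of Goparaju, Fazeli, and Vardy \cite{GFV} gives systematic-repair MSR codes for every $d$ and every helper set. Their encoding matrices are scaled permutations and their helpers send stored symbols, so their construction shows that
\begin{equation}\label{eq:gfv}
\alpha^*(n,k,d)\le\rho^{k\binom r\rho}.
\end{equation}
They note that $2^{2k}$ suffices for $[k+3,k,k+1]$ codes, and leave the optimization of $\alpha$ open.

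Smaller codes are known once (b) or (c) is dropped. Without (c), all nodes can be repaired with optimal access at $\alpha=\rho^{\lceil n/\rho\rceil}$ \cite{RKV,LWHY}, and with optimal bandwidth at $\alpha=\rho^{\lceil n/(\rho+1)\rceil}$ \cite{LWHY}. Recent constructions appear in \cite{LTS,WML}, and lower bounds in \cite{BVK,AG}. The diagonal codes of Ye and Barg \cite{YB} and the two-parity optimal-update codes of \cite{WTB,LTP} have (c) and optimal bandwidth, but not (b). The optimal-access codes of \cite{YB} use permutations in the parity-check matrix, which does not give (c). To our knowledge, the construction of \cite{GFV} has remained the best one for AU codes with $d<n-1$.

\subsection{Contribution \& Outline}

Logarithms are to base $2$ unless marked otherwise. Our main result is that, for all parameters,
\begin{equation}\label{eq:main}
\max\Bigl\{\rho^{k-1},\frac r{\rho-1}\Bigr\}\le\alpha^*\le(2^kr)^{C_\rho},
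\end{equation}
where $C_\rho$ is bounded by a polynomial in $\rho$. Hence $\log\alpha^*=\Theta(k+\log r)$ for fixed $\rho$, whereas \eqref{eq:gfv} gives $O(kr^\rho)$. For fixed $r$ we also prove the explicit bound
\[
\log_\rho\alpha^*\le(\rho-1)\Bigl(2-\frac\rho r\Bigr)k+O_r(1).
\]

For $d=k+1$ we find the constants. If $r\in\{3,4\}$, then
\begin{equation}\label{eq:43}
2^{4(k-1)/3}\le\alpha^*\le2^{k+\lceil k/3\rceil}.
\end{equation}
For larger $r$ the relevant quantity is
\begin{equation}\label{eq:eta}
\eta(r)=\sum_{i\ge1}\frac{1-r^{-i}}{2^i-1},\qquad
\eta(2^a)=\sum_{m=1}^a\frac1{2^m-1}.
\end{equation}
The second formula holds because both sides equal $\sum_{i\ge1}\sum_{m\le a}2^{-mi}$. As $r$ grows, $\eta(r)$ increases to the Erd\H{o}s--Borwein constant $1.6066\ldots$. For $r=2^a$ we construct codes with $\log\alpha=\eta(r)k+O_r(1)$. We prove that this is optimal among all codes whose permutations are translations of an abelian group, a class that contains the codes of \cite{TWB13,GFV}.

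In \cite{GFV}, each node has its own coordinates for each repair scenario. Our saving comes from letting nodes \emph{share} coordinates. In a given scenario few nodes need a shared coordinate, and the interference of the others can be cancelled.

Section~\ref{sec:primer} reduces the construction to a choice of group elements. Section~\ref{sec:two} treats $d=k+1$, and Section~\ref{sec:any} treats every $d$. The lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:end} lists what remains open.

\section{Primer: Codes from Translations}\label{sec:primer}

Let $G$ be a finite abelian group, and choose \emph{shifts} $u_{t,j}\in G$ for $t\in[r]$ and $j\in[k]$. Index the symbols of each node by $G$, so that $\alpha=|G|$. A \emph{translation code} has parities
\begin{equation}\label{eq:code}
{\bf x}_{k+t}(g)=\sum_{j=1}^k\lambda_{t,j,g}\,{\bf x}_j(g-u_{t,j}),\qquad g\in G,
\end{equation}
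with nonzero coefficients $\lambda_{t,j,g}$. Property (c) is automatic.

Fix a node $j$, a set $R\subseteq[r]$ of parities, and a finite abelian group $A$. A function $f:R\to A$ is \emph{private to $j$} if there is a homomorphism $\chi:G\to A$ such that, as $t$ ranges over $R$,
\begin{itemize}
\item $\chi(u_{t,j})-f(t)$ is constant, and
\item $\chi(u_{t,i})$ is constant for each $i\ne j$.
\end{itemize}
The functions private to $j$ form a group. We say that $f$ \emph{tiles} if there are a set $Y\subseteq A$ and $\rho$-subsets $R_y\subseteq R$, for $y\in Y$, such that the elements
\[
y-f(t),\qquad y\in Y,\ t\in R_y,
\]
list $A$ without repetition. Adding a constant to $f$ does not affect this. A function onto a group of order $\rho$ tiles, with $Y=\{0\}$.

The following criterion extends the arguments of \cite{TWB13,GFV}.

\begin{lemma}\label{lem:code}
Suppose that for every $j$ and every $R$ with $|R|\ge\rho$, some function on $R$ is private to $j$ and tiles. If $q>\binom nk+k\binom{n-1}d$, then the coefficients can be chosen so that \eqref{eq:code} is an AU code.
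\end{lemma}

\begin{IEEEproof}
Regard the coefficients as indeterminates. Let node $j$ fail, and let $R$ be the set of parity helpers, with $|R|=h$. Then $h\ge\rho$, and exactly $h-\rho$ surviving systematic nodes are not helpers. Call them \emph{absent}.

Take $\chi$, $Y$, and $R_y$ for a tiling function $f(t)=\chi(u_{t,j})$, and put $X=\chi^{-1}(Y)$. The elements $g-u_{t,j}$ with $g\in X$ and $t\in R_{\chi(g)}$ list $G$ without repetition. In particular, $|X|=\beta$. Each parity helper sends its symbols in $X$. Each systematic helper $i$ sends its symbols in $X-u_{t,i}$, a set that does not depend on $t\in R$.

After subtracting the known symbols, we have $h\beta$ equations, indexed by $(t,g)\in R\times X$. There are also $h\beta$ unknowns: all of ${\bf x}_j$, and $\beta$ symbols of each absent node. The nonzero entries of this system are distinct indeterminates. Its determinant is therefore nonzero if the equations can be matched to unknowns that occur in them.

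For $t\in R_{\chi(g)}$, match $(t,g)$ to ${\bf x}_j(g-u_{t,j})$. Every other equation contains $h-\rho$ absent unknowns. An absent unknown occurs in one equation $(t,g)$ for each $t\in R$, and these equations share the value $\chi(g)$. So exactly $h-\rho$ of them are still unmatched. What remains is a regular bipartite graph, which has a perfect matching.

The MDS property asks that the $\binom nk-1$ square block submatrices of $(A_{t,j})$ be nonsingular. Their determinants are nonzero polynomials, since the diagonal blocks supply a matching. Multiply all these determinants, the repair determinants, and all the indeterminates. The product is nonzero and has degree less than $q$ in each variable, so it is nonzero at some point over $\F_q$.
\end{IEEEproof}

Shifts for disjoint sets of nodes can be combined in the direct sum of their groups, and nodes can be deleted. Both operations preserve private functions.

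\begin{example}\label{ex:simple}
Give each node its own copy of $\Z_\rho^{r-\rho+1}$, with basis $e_0,\dots,e_{r-\rho}$. Let its shifts be $te_0$ for $t\le\rho$ and $e_{t-\rho}$ for $t>\rho$. Given $R$, set $\chi(e_0)=1$, and use the parities $t>\rho$ in $R$ to supply the missing values of $\Z_\rho$. Lemma~\ref{lem:code} gives $\alpha^*\le\rho^{k(n-d)}$. This already improves \eqref{eq:gfv}, but the coefficient of $k$ still grows with $n$.
\end{example}

\section{Code Construction for $d=k+1$}\label{sec:two}

Here $\rho=2$, so it suffices to find a nonconstant private function into $\F_2$. Let $r\le2^a$, and label the parities by distinct vectors of $\F_2^a$.

\begin{example}\label{ex:three}
Take three nodes, $a=2$, and $G=\F_2^4$. For the parity labelled $(\tau_1,\tau_2)$, let the three shifts be
\[
(\tau_2,0,0,\tau_1),\quad(0,\tau_1,0,\tau_2),\quad(0,0,\tau_1+\tau_2,\tau_1).
\]
Each node owns one coordinate, and the fourth is shared. Node $1$ can use $\chi(g)=g_1$ unless $\tau_2$ is constant on $R$. In that case it uses $\chi(g)=g_3+g_4$, whose values on the three shifts are $\tau_1,\tau_2,\tau_2$. Likewise, node $2$ uses $g_2$ or $g_4$, and node $3$ uses $g_3$ or $g_1+g_2+g_4$. Taking direct sums and dropping unused coordinates gives the upper bound in \eqref{eq:43}.
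\end{example}

\begin{construction}\label{con:two}\normalfont
For $m\ge1$ we define a set $J_m$ of nodes, a vector space $G_m$ over $\F_2$, and linear maps $M_j:\F_2^m\to G_m$ for $j\in J_m$. For $m=1$ take one node and the identity map on $\F_2$.

Let $m\ge2$, and write $M'_i$ for the maps of level $m-1$. For each nonzero $v\in\F_2^m$, choose a linear map $\pi_v:\F_2^m\to\F_2^{m-1}$ with kernel $\{0,v\}$, and a linear functional $\varphi_v$ with $\varphi_v(v)=1$. Put
\[
J_m=(\F_2^m\setminus\{0\})\times J_{m-1},\quad
G_m=\Bigl(\bigoplus_{v\ne0}G_{m-1}\Bigr)\oplus\F_2^{J_{m-1}}.
\]
The vector $M_{(v,i)}(\tau)$ equals $M'_i(\pi_v\tau)$ in copy $v$ of $G_{m-1}$, zero in the other copies, and $\varphi_v(\tau)e_i$ in the last summand.
\end{construction}

\begin{lemma}\label{lem:two}
For every nonzero subspace $T\subseteq\F_2^m$ and every $j\in J_m$, we have $M_j(T)\not\subseteq\sum_{j'\ne j}M_{j'}(T)$.
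\end{lemma}

\begin{IEEEproof}
We use induction on $m$; the case $m=1$ is clear. Let $j=(v,i)$. If $\pi_v(T)\ne0$, project onto copy $v$ and apply the induction hypothesis.

Otherwise $T=\{0,v\}$. For $w\ne v$ we have $\pi_wv\ne0$, so by induction the vectors $M'_l(\pi_wv)$, $l\in J_{m-1}$, are independent. Hence the vectors $M_{(w,l)}(v)$ with $w\ne v$ are independent modulo the last summand. The vectors $M_{(v,l)}(v)$ form a basis of that summand. So all the $M_{j'}(v)$ are independent.
\end{IEEEproof}

\begin{theorem}\label{thm:two}
Let $d=k+1$ and $r\le2^a$. There is an AU translation code with $\log\alpha\le\eta(2^a)k+O_a(1)$.
\end{theorem}

\begin{IEEEproof}
Let $u_{t,j}$ be the image under $M_j$ of the label of $t$, at level $a$. Given $R$, let $T$ be the span of the differences of its labels. By Lemma~\ref{lem:two}, some functional is nonzero on $M_j(T)$ and zero on every other $M_{j'}(T)$. This gives a private function onto $\F_2$.

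The ratio $\dim G_m/|J_m|$ equals $1$ for $m=1$ and increases by $1/(2^m-1)$ at level $m$. At level $a$ it is $\eta(2^a)$. Take the direct sum of $\lceil k/|J_a|\rceil$ copies and apply Lemma~\ref{lem:code}.
\end{IEEEproof}

\section{Code Construction for any $d$}\label{sec:any}

For larger $\rho$ we need more control over private functions. Call the shifts \emph{$(s,A)$-free} if, for every $j$ and every nonempty $R$, there is a set $R_0\subseteq R$ of size $\min\{|R|,s\}$ such that every function $R_0\to A$ extends to a function on $R$ that is private to $j$. If $|A|=\rho$, then $(\rho,A)$-free shifts satisfy the hypothesis of Lemma~\ref{lem:code}.

\subsection{A Fixed Number of Parities}

\begin{construction}\label{con:merge}\normalfont
We define shifts for $L=\rho,\rho+1,\dots,r$ parities in turn. For $L=\rho$, take one node with shifts $0,e_1,\dots,e_{\rho-1}$ in $\Z_\rho^{\rho-1}$.

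Suppose that $u'_{t,i}\in G'$ are the shifts for $L-1$ parities and $\kappa$ nodes. After taking direct sums, we may assume $2^\kappa\ge\binom L2$. Put $c=\binom\rho2$. For each pair $P\subset[L]$, choose
\begin{itemize}
\item a surjection $\mu_P:[L]\to[L-1]$ that identifies the two elements of $P$, and
\item a $c\kappa\times\kappa$ matrix $H_P$ over $\Z_\rho$, in such a way that any $c$ of these matrices together form an invertible matrix.
\end{itemize}
Such matrices exist. For each prime $p\mid\rho$, expand a $c\times\binom L2$ Vandermonde matrix over $\F_{p^\kappa}$ into a matrix over $\F_p$, and combine these by the Chinese remainder theorem.

The new nodes are the pairs $(P,i)$, and the new group is $\bigl(\bigoplus_PG'\bigr)\oplus\Z_\rho^{c\kappa}$. The shift $u_{t,(P,i)}$ equals $u'_{\mu_P(t),i}$ in copy $P$ and zero in the other copies. In the last summand it equals $H_Pe_i$ if $t=\max P$, and zero otherwise.
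\end{construction}

\begin{lemma}\label{lem:merge}
These shifts are $(\rho,\Z_\rho)$-free. For $L=r$, the group is $\Z_\rho^N$, where $N$ is $(\rho-1)(2-\rho/r)$ times the number of nodes.
\end{lemma}

\begin{IEEEproof}
The case $L=\rho$ is clear. Consider node $(P,i)$ and a set $R$. A function on $\mu_P(R)$ that is private to $i$ pulls back to a function on $R$ that is private to $(P,i)$. This suffices if $\mu_P$ is injective on $R$ or if $|\mu_P(R)|\ge\rho$.

Otherwise $P\subseteq R$ and $|R|\le\rho$. Every function on $R$ that is constant on $P$ is then private to $(P,i)$. It remains to show the same for the indicator of $\max P$.

There are at most $c$ pairs $Q\subseteq R$. So some homomorphism $\chi$ on the last summand sends $H_Pe_i$ to $1$, and every other column of the matrices $H_Q$, $Q\subseteq R$, to $0$. It yields the desired indicator at node $(P,i)$, and zero at every other node $(Q,l)$ with $Q\subseteq R$. If $Q\not\subseteq R$, then $\mu_Q$ is injective on $R$, so \emph{every} function on $R$ is private to $(Q,l)$. We can therefore correct $\chi$, one such node at a time, to make it constant on the shifts of these nodes. The values at any other node change only by a constant.

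The ratio of $N$ to the number of nodes is
\[
\rho-1+\sum_{L=\rho+1}^r\frac{\rho(\rho-1)}{L(L-1)}=(\rho-1)\Bigl(2-\frac\rho r\Bigr).
\]
\end{IEEEproof}

\subsection{Any Number of Parities}

Constructions~\ref{con:two} and~\ref{con:merge} are efficient only when $k$ is much larger than $r$. To remove this restriction we use function fields; see \cite{Sti} for notation and the Riemann--Roch theorem.

For every prime $p$ and every $i\ge1$, the tower of Garcia and Stichtenoth \cite{GS} contains a function field over $\F_{p^2}$ with at least $(p-1)p^i$ rational places and genus at most $p^i$. For $i=1$ the genus is zero. Take the least $i$ with $(p-1)p^i>k$. We obtain a function field $K$ of genus $\gamma\le2k$ with distinct rational places $P_0,P_1,\dots,P_k$.

\begin{construction}\label{con:ag}\normalfont
Let $s\ge2$ and $m=\gamma+\lceil\log_pr\rceil$. By Riemann--Roch, we can choose distinct $z_1,\dots,z_r\in\mathcal L(mP_0)$ and elements
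\[
b_j\in\mathcal L(2\gamma P_0+P_j)\setminus\mathcal L(2\gamma P_0),\qquad j\in[k].
\]
Put $v_t=(z_t,z_t^2,\dots,z_t^{s-1})$ and $u_{t,j}=b_jv_t$. These shifts lie in the additive group
\[
G_p=\mathcal L\bigl((sm+2\gamma)P_0+P_1+\dots+P_k\bigr)^{s-1}.
\]
\end{construction}

\begin{lemma}\label{lem:ag}
These shifts are $(s,\F_p^e)$-free for every $e\ge1$, and $\log|G_p|=O\bigl(s^2(k\log p+\log r)\bigr)$.
\end{lemma}

\begin{IEEEproof}
The size bound follows from $\dim\mathcal L(D)\le\deg D+1$. Fix $j$, $R$, and $t_0\in R$, and put $w=\min\{|R|,s\}-1$. Let $\mathcal O$ be the valuation ring of $P_j$. Let $\Lambda\subset K^{s-1}$ be the $\mathcal O$-module generated by the vectors $v_t-v_{t_0}$, $t\in R$.

By the Vandermonde determinant, these vectors span a $K$-space of dimension $w$. So $\Lambda$ is free of rank $w$, and we can choose $t_1,\dots,t_w\in R$ such that the $v_{t_l}-v_{t_0}$ form a basis of $\Lambda/P_j\Lambda$ over $\F_{p^2}$.

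Since $b_j$ has a simple pole at $P_j$, multiplication by $b_j$ is an isomorphism from $\Lambda/P_j\Lambda$ to $b_j\Lambda/\Lambda$. Hence the $w$ elements $u_{t_l,j}-u_{t_0,j}$ are $\F_p$-independent modulo $\Lambda$. For $i\ne j$ we have $b_i\in\mathcal O$, so $u_{t,i}-u_{t_0,i}\in\Lambda$ for all $t\in R$. An $\F_p$-linear map $K^{s-1}/\Lambda\to\F_p^e$ can take any prescribed values on independent elements. Restricting such maps to $G_p$ proves the claim, with $R_0=\{t_0,\dots,t_w\}$.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For all $n,k,d$ and every prime power $q>\binom nk+k\binom{n-1}d$, each of the following bounds is met by an AU translation code over $\F_q$:
\begin{enumerate}
\item[(i)] $\log_\rho\alpha\le(\rho-1)(2-\rho/r)k+O_r(1)$;
\item[(ii)] $\log\alpha\le C_\rho(k+\log r)$, where $C_\rho=\rho^{O(1)}$.
\end{enumerate}
If $\rho$ is a prime power, one can take $C_\rho=O(\rho^2\log\rho)$.
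\end{theorem}

\begin{IEEEproof}
For (i), take direct sums of Construction~\ref{con:merge} and apply Lemmas~\ref{lem:code} and~\ref{lem:merge}. For (ii) with $\rho=p^e$, apply Lemmas~\ref{lem:code} and~\ref{lem:ag} with $s=\rho$. For other $\rho$ we use $G=\bigoplus_{p\mid\rho}G_p$. The sets $R_0$ for different primes need not agree, so a private function onto a group of order $\rho$ may not be available. Appendix~\ref{app:composite} shows that, for a suitable $s\le\rho^6$, there is still a private function that tiles.
\end{IEEEproof}

\section{Lower Bounds}\label{sec:lower}

Fix an AU code. Let $\Gamma$ be the graph that joins each systematic symbol to the parity symbols in which it occurs. It has a perfect matching between each systematic node and each parity node. Write $\Gamma[R,I]$ for the subgraph on the parities in $R$ and the systematic nodes in $I$.

\subsection{Interference Alignment}

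Consider a repair of node $j$ with parity helpers $R$. Let $E$ be the set of absent nodes, so that $|E|=|R|-\rho$. Let $Y_t$ be the set of symbols sent by parity $t$. A node $i\ne j$ is \emph{aligned} if the neighbors of $Y_t$ in node $i$ form the same set $Z_i$ for all $t\in R$.

Let $N$ be the matrix of coefficients whose rows are the sent parity symbols, and whose columns are the unsent systematic symbols outside node $j$. Let $\mathcal C$ be its column space.

\begin{lemma}\label{lem:rank}
The space $\mathcal C$ is spanned by the columns of the absent nodes. A vector of $\mathcal C$ that vanishes on the rows of $|E|$ parities is zero.
\end{lemma}

\begin{IEEEproof}
Recovery of ${\bf x}_j$ requires $\alpha$ independent combinations of the rows that vanish on $N$. So $\operatorname{rank}N\le|R|\beta-\alpha=|E|\beta$. By the MDS property, the rows of any $|E|$ parities and the columns of the absent nodes already form a submatrix of rank $|E|\beta$.
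\end{IEEEproof}

The case $E=\emptyset$ of the next lemma is the usual alignment condition \cite{TWB14,GFV}.

\begin{lemma}\label{lem:align}
If $|E|\le1$, then every node $i\ne j$ is aligned. Moreover:
\begin{enumerate}
\item[(i)] if $E=\emptyset$, each symbol of node $j$ has exactly one sent neighbor;
\item[(ii)] if $E=\{e\}$, then in each component of $\Gamma[R,\{j,e\}]$, exactly a fraction $1/\rho$ of the symbols of node $e$ lie in $Z_e$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If $E=\emptyset$, then $N=0$. The $\beta$ neighbors of $Y_t$ in a helper node are then exactly the symbols it sends. Each of the $\alpha$ symbols of node $j$ needs a sent neighbor, and only $\alpha$ parity symbols are sent. This gives (i).

Let $E=\{e\}$. By Lemma~\ref{lem:rank}, each nonzero column of $N$ has a nonzero entry in every parity of $R$, and by (c) it has only one there. So node $e$ is aligned. Its columns have disjoint supports and span $\mathcal C$. Hence any nonzero column of a helper node is a multiple of one of them. A nonzero file supported on the two corresponding symbols would then vanish on all parities in $R$ and on $k-2$ systematic nodes, contrary to (a). So the helper columns are zero, and the helpers are aligned.

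Now set all systematic nodes other than $j$ and $e$ to zero. Consider a component with $c$ symbols per node, $z$ of which lie in $Z_e$. It supplies $(\rho+1)z$ equations. Their interference from node $e$ has rank $z$, and they must determine $c$ symbols of node $j$. Thus $c\le\rho z$. Summing over the components shows that equality always holds.
\end{IEEEproof}

\subsection{Arbitrary AU Codes}

Let $\Omega$ be the set of symbols of node $k$. For $j<k$, let $\sigma_j^{t,t'}$ be the permutation of $\Omega$ obtained by following the matchings from node $k$ to parity $t$, to node $j$, to parity $t'$, and back to node $k$. The first bound below is due to \cite{TWB13,TWB14}; we include its short proof.

\begin{theorem}\label{thm:basic}
Every AU code has $\alpha\ge\rho^{k-1}$ and $\alpha\ge r/(\rho-1)$.
\end{theorem}

\begin{IEEEproof}
Take $R=[\rho]$, and let $X_j\subset\Omega$ be the set sent by node $k$ in the repair of node $j$. By Lemma~\ref{lem:align}, the sets $\sigma_j^{t,1}(X_j)$, $t\in R$, partition $\Omega$, and each $\sigma_j^{t,1}$ preserves $X_i$ for $i\ne j$. Induction gives $|X_1\cap\dots\cap X_j|=\alpha/\rho^j$, so $\rho^{k-1}$ divides $\alpha$.

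Next fix a symbol $x$ of node $1$. Each parity leads from $x$ to one symbol of node $2$. Suppose that $\rho$ parities lead to the same symbol, and repair node $1$ using these parities. By alignment, either all or none of the $\rho$ neighbors of $x$ are sent. This contradicts Lemma~\ref{lem:align}(i). So $r\le(\rho-1)\alpha$.
\end{IEEEproof}

Theorems~\ref{thm:upper} and~\ref{thm:basic} prove \eqref{eq:main}. The next theorem completes \eqref{eq:43}.

\begin{theorem}\label{thm:43}
If $d=k+1$ and $r\ge3$, then every AU code has $\log\alpha\ge\frac43(k-1)$.
\end{theorem}

\begin{IEEEproof}
Give $\Omega$ the uniform distribution. For $j<k$, repair node $j$ with $R=\{1,2,3\}$ and $E=\{k\}$, and let $z_j:\Omega\to\{0,1\}$ be the indicator of $Z_k$. On each component of $\Gamma[R,\{j,k\}]$, the function $z_j$ is balanced and every other $z_i$ is constant. So $z=(z_1,\dots,z_{k-1})$ has entropy $k-1$.

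Fix a pair $P=\{t,t'\}\subset R$, and write $\sigma_j=\sigma_j^{t,t'}$. Let $y_j$ be the indicator of the set sent by node $k$ when node $j$ is repaired with the parities in $P$. Then $\sigma_j$ flips $y_j$, and preserves $y_i$ and $z_i$ for $i\ne j$. Put
\[
S_j^P=\{x\in\Omega:z_j(\sigma_jx)=z_j(x)\}.
\]
Let $C$ be a level set of $(z,(y_i)_{i\ne j})$, split into $C_0$ and $C_1$ by the value of $y_j$. The map $\sigma_j$ injects $S_j^P\cap C_0$ into $C_1$, and $S_j^P\cap C_1$ into $C_0$. So $|S_j^P\cap C|\le2\min\{|C_0|,|C_1|\}$. The binary entropy of $\theta$ is at least $2\min\{\theta,1-\theta\}$. By the chain rule,
\[
H(y\mid z)\ge\sum_{j<k}H\bigl(y_j\mid z,(y_i)_{i\ne j}\bigr)\ge\sum_{j<k}\frac{|S_j^P|}\alpha.
\]

Now $|S_j^P|$ counts the symbols of node $j$ whose two neighbors in $P$ are both sent or both unsent in the repair with $R$. Among three neighbors, some two agree. So $\sum_P|S_j^P|\ge\alpha$ for each $j$. For one of the three pairs we therefore have $H(y\mid z)\ge(k-1)/3$. Finally, $\log\alpha\ge H(z)+H(y\mid z)$.
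\end{IEEEproof}

\subsection{Translation Codes}

We first need a fact about trees. Consider a rooted tree with leaf set $[r]$, in which every internal vertex has at least two children. Identify each vertex with its set of leaves. Draw $t_1,t_2,\ldots$ independently and uniformly from $[r]$, and put $S_m=\{t_1,\dots,t_m\}$. An internal vertex is \emph{visited} if it is the smallest vertex containing $S_m$ for some $m$. The binary case below is akin to the fact that complete binary trees minimize the density of caterpillars \cite{CSW}.

\begin{lemma}\label{lem:tree}
Give each internal vertex a weight $\log p$, where $p$ is a prime not smaller than its number of children. The expected total weight of the visited vertices is at least $\eta(r)$.
\end{lemma}

\begin{IEEEproof}
First let the tree be binary. Consider a vertex whose children contain fractions $x$ and $y$ of the leaves. It is first visited at time $m\ge2$ with probability
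\[
x^{m-1}y+xy^{m-1}\ge\frac{(x+y)^m-x^m-y^m}{2^{m-1}-1}.
\]
The inequality holds because $x^iy^{m-i}+x^{m-i}y^i\le x^{m-1}y+xy^{m-1}$ for $0<i<m$. Summed over the vertices, the numerators telescope to $1-r^{1-m}$. Summing over $m$ shows that at least $\eta(r)$ vertices are visited on average.

In general, replace each vertex $v$ by a random binary tree on its children. To form this tree, split the children repeatedly by fair coins and discard trivial splits. A new vertex is visited only if $v$ is, and it then contains the first two children of $v$ that are hit.

Consider the expected number of new vertices that contain two given children. It is $1$ if $v$ has two children, and $4/3<\log3$ if $v$ has three. It is always at most $2<\log5$, since each round of coins separates the two children with probability $1/2$. So it never exceeds the weight of $v$, and the binary case applies.
\end{IEEEproof}

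\begin{theorem}\label{thm:eta}
If $d=k+1$ and $r\ge3$, then every AU translation code has $\log\alpha\ge\eta(r)(k-r^4)$.
\end{theorem}

The theorem makes no assumption on the abelian group, the coefficients, or the sets of symbols that are sent.

\begin{IEEEproof}
We may assume $k>r^4$. By relabelling the parity symbols, we can make all shifts of any one chosen node zero. Call this \emph{normalizing} at that node. Let $U_i(R)$ be the subgroup generated by the differences $u_{t,i}-u_{t',i}$ with $t,t'\in R$.

\emph{Part 1: most nodes are aligned.}
Fix a set $E_0$ of $r-2$ systematic nodes. Call a node $i\notin E_0$ \emph{good} if the $r$ neighbors of each of its symbols lie in distinct components of $\Gamma[[r],E_0]$.

Normalize at some $e\in E_0$, and put $W=\sum_{i\in E_0}U_i([r])$. Two parity symbols lie in the same component exactly when their indices are congruent modulo $W$. So a node $i\notin E_0$ fails to be good only if $\delta_i=u_{t,i}-u_{t',i}$ lies in $W$ for some $t\ne t'$.

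Fix such a pair $t,t'$. By Lemma~\ref{lem:align}, for each $i\ne e$ there is a subset of $G$ that is preserved by every $\delta_l$ with $l\ne i$, and is moved to its complement by $\delta_i$. Hence any integer relation among the $\delta_i$, $i\ne e$, has even coefficients. Any $c$ of them thus generate a group that maps onto $\F_2^c$. But $W$, and therefore each subgroup of $W$, is generated by at most $r^2$ elements. So at most $r^2$ of these $\delta_i$ lie in $W$. Counting $E_0$ as well, at most $r^2\binom r2+r-2<r^4$ nodes are not good.

Now repair a good node $j$ with any set $R$ of at least two parities, taking $E\subseteq E_0$. Each column of an absent node is supported in one component of $\Gamma[R,E]$. By Lemma~\ref{lem:rank}, the restriction of a vector of $\mathcal C$ to one component therefore lies in $\mathcal C$. By the same lemma, $\mathcal C$ has no vector of weight one. A column of a good node has at most one nonzero entry in each component, so it is zero. Thus all good nodes other than $j$ are aligned.

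\emph{Part 2: one tree for each node.}
Normalize afresh at a good node, and let $I$ be the set of the other good nodes, so that $|I|\ge k-r^4$. Put $U(R)=\sum_{i\in I}U_i(R)$.

In the above repair of $j\in I$, all parities send the same set $Y\subset G$. It is invariant under $U_i(R)$ for $i\in I\setminus\{j\}$. The sets $Y-u_{t,j}$, $t\in R$, cover $G$, and $|Y|=\alpha/2$. So $Y$ is not invariant under $U_j(R)$. Hence there are a prime $p$ and a surjection
\[
\chi_{j,R}:U(R)\to\Z_p
\]
that vanishes on $U_i(R)$ for all $i\in I\setminus\{j\}$. Declare $t,t'\in R$ equivalent if $\chi_{j,R}(u_{t,j}-u_{t',j})=0$. This splits $R$ into at least $2$ and at most $p$ classes. Starting from $[r]$ and splitting recursively gives a tree $\mathcal T_j$, in which we give the vertex $R$ the weight $\log p$.

\emph{Part 3: counting.}
Use the same random sequence for all the trees. Fix $m\ge2$. Let $J$ be the set of $j\in I$ for which some vertex $R_j$ of $\mathcal T_j$, with prime $p_j$, is first visited at time $m$. Then $S_{m-1}$ lies in one child of $R_j$, and $t_m$ lies in another.

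So $\chi_{j,R_j}$ vanishes on $U(S_{m-1})$ and on $U_i(S_m)$ for $i\in I\setminus\{j\}$, but not on $U_j(S_m)$. Together these maps send $U(S_m)/U(S_{m-1})$ onto $\prod_{j\in J}\Z_{p_j}$. Multiplying over $m$ shows that $\log|G|$ is at least the total weight of the visited vertices in all the trees. Take expectations and apply Lemma~\ref{lem:tree}.
\end{IEEEproof}

\section{Conclusion}\label{sec:end}

For every fixed $\rho$, MSR codes with optimal access and optimal update have least sub-packetization $2^{\Theta(k+\log r)}$. For $d=k+1$, Theorem~\ref{thm:43} shows that the exponent exceeds that of $d=n-1$ as soon as there is a third parity. Theorems~\ref{thm:two} and~\ref{thm:eta} determine the coefficient of $k$ for translation codes when $r$ is a power of two. They also show that it tends to the Erd\H{o}s--Borwein constant as $r$ grows.

Two gaps remain. For $d=k+1$, $r\ge5$, and arbitrary permutations, we only know that the coefficient lies between $4/3$ and $1.607$. For growing $\rho$, we have not determined the coefficient of $k$ in $\log_\rho\alpha^*$, which lies between $1$ and $2(\rho-1)$. As in \cite{GFV}, optimal repair is provided only for systematic nodes, and the coefficients come from a nonvanishing argument over a large field.

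\appendices
\section{Combining Several Primes}\label{app:composite}

We complete the proof of Theorem~\ref{thm:upper}(ii). Write $\rho=\prod_pp^{e_p}$ and fix one prime $p_0\mid\rho$. Put $B=\bigoplus_{p\ne p_0}\F_p^{e_p}$ and $b=|B|\le\rho/2$. Let $F$ be a vector space over $\F_{p_0}$ with $\rho^4\le|F|\le\rho^5$. Use Construction~\ref{con:ag} with $s=b|F|$ for every $p\mid\rho$, and combine the shifts coordinatewise in $G=\bigoplus_pG_p$. Fix $j$ and $R$ with $|R|\ge\rho$.

If $|R|\le s$, then by Lemma~\ref{lem:ag} every function from $R$ to $\bigoplus_p\F_p^{e_p}$ is private to $j$. A surjective one tiles.

Let $|R|>s$. For each $p\ne p_0$, choose a private function onto $\F_p^{e_p}$, and combine these into $f_B:R\to B$. The differences of its values generate $B$, since the summands have coprime orders. The set $R_0$ for the prime $p_0$ has $b|F|$ elements. So it contains a set $R_1$ of size $|F|$ on which $f_B$ is constant. After adding a constant, assume that $f_B=0$ on $R_1$. Choose a private function $f_F:R\to F$ that is bijective on $R_1$. We show that $f=(f_F,f_B)$ tiles $F\times B$.

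For $w\in B$, place $n_w$ points of $Y$ in the fiber $F\times\{w\}$. Here $n_w$ is the floor or the ceiling of $|F|/\rho$, chosen so that $\sum_wn_w$ equals the integer $b|F|/\rho$. The excesses $\epsilon_w=\rho n_w-|F|$ sum to zero, and $|\epsilon_w|<\rho$.

The directed graph on $B$ with arcs $w\to w-f_B(t)$, $t\in R$, is strongly connected. Route the positive excesses to the negative ones along fewer than $\rho b$ simple paths. This gives a multiset of fewer than $\rho b^2\le\rho^3/4$ arcs, none labelled by an element of $R_1$. At each $w$, the number of outgoing arcs minus the number of incoming arcs is $\epsilon_w$.

Treat these arcs in turn. For an arc that leaves $w$ with label $t$, choose a point $y\in Y$ in fiber $w$ that has not been used, and such that $y-f(t)$ has not been listed. Put $t$ into $R_y$. A choice exists because fewer than $\rho^3/2$ points are excluded and $n_w\ge\rho^3$.

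Afterwards, in each fiber, the number of unlisted elements equals $\sum_y(\rho-|R_y|)$, where $y$ runs over the points of $Y$ in that fiber. Each $y$ reaches every element of its own fiber through exactly one $t\in R_1$. We can therefore distribute the unlisted elements so that every $R_y$ has size $\rho$. Thus $f$ tiles, and Lemma~\ref{lem:code} applies. By Lemma~\ref{lem:ag}, $\log|G|=O\bigl(s^2(k+\log r)\log\rho\bigr)$. \hfill$\blacksquare$

\end{document}
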